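# Efficient wash-in leptogenesis at all right-handed neutrino masses from 2 GeV to 7 TeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wash-in leptogenesis converts a primordial asymmetry of right-handed electrons into the baryon asymmetry of the Universe. In standard cosmology, it is known to work for right-handed neutrino (RHN) masses above 7 TeV and, with a small efficiency, between 0.1 and 40 GeV. We close the gap between these windows and raise the efficiency at low masses. For two quasi-Dirac RHNs with equal Yukawa couplings to different flavors, thermal masses enhance flavor conversion a hundredfold while the electron asymmetry is present. The vacuum mass splitting then switches the enhancement off. From the leading-order, momentum-dependent kinetic equations, we derive a closed-form lower bound on the attainable efficiency $\kappa$. With conservative estimates of the rates, it gives $|\kappa|\gtrsim0.01$ at every mass from 2 GeV to 7 TeV, forty times the minimum needed, and $|\kappa|\gtrsim0.04$ below 10 GeV. No $CP$ violation in the RHN sector and no initial baryon or lepton flavor number is required.

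**Introduction** — Thermal leptogenesis [1] with hierarchical RHNs explains the baryon asymmetry of the Universe (BAU) only for masses $M\gtrsim10^9$ GeV [2]. Wash-in leptogenesis [3] avoids this bound because the RHNs merely reprocess charges created earlier. The longest-lived such charge is the right-handed electron asymmetry $q_e=\bar\mu_eT^2/6$, which survives until $T_e\simeq85$ TeV [4].

The efficiency $\kappa$ is defined by writing the comoving $B-L$ charge of the Standard Model (SM) plasma at sphaleron freeze-out, $T_{\rm sph}=131.7$ GeV [5], as $\frac3{10}\kappa\,q_e^{\rm ini}$. The observed BAU and the absence of the chiral plasma instability require, respectively [4,6],

$$
|\kappa|\,|\bar\mu_e/T|_{\rm ini}\simeq2.5\times10^{-7},\qquad |\bar\mu_e/T|_{\rm ini}\lesssim9.6\times10^{-4}. \tag{1}
$$

One therefore needs $|\kappa|\gtrsim2.6\times10^{-4}$.

Mojahed, Schmitz and Wilken [6] turned this condition into the bound $M\gtrsim7$ TeV, keeping RHN inverse decays. Mojahed and Weber [7] included the scatterings of relativistic RHNs and found a second window, $0.1\ {\rm GeV}\lesssim M\lesssim40$ GeV, whose lower end is set by nucleosynthesis. Their best points in the minimal seesaw model need 6% of the maximal input charge, which corresponds to $|\kappa|\simeq4\times10^{-3}$. They left the masses between the two windows for future work. A candidate window down to about 2 TeV has been identified for a modified expansion history [8].

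The obstacle at low masses is that the interactions that wash an asymmetry in also wash it out. Relative to the Hubble rate, they grow by a factor $T_e/T_{\rm sph}\simeq650$ before sphalerons freeze out. In this paper, we show that RHN coherence can compensate for most of this factor. We keep the cosmology and the initial conditions of Ref. [6]. Our main result is the bound in Eq. (19), which covers the whole gap. Below 10 GeV, it also lowers the required input charge by a factor of about nine relative to Ref. [7].

Several ingredients come from leptogenesis via neutrino oscillations: the kinetic equations [9–11], the elimination of fast modes [12,13], and the storage of an asymmetry in a weakly coupled flavor (see, e.g., Ref. [13]). The competition of thermal and vacuum masses is known to enhance $CP$-violating sources [14]. The new step is to use it as a switch for a $CP$-conserving transport rate, which separates wash-in from wash-out.

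**Boltzmann equations** — We consider an inverse seesaw [15] with two quasi-Dirac RHNs $\Psi_I=(N_I,S_I)$,

$$
\begin{aligned}
-\mathcal L={}&\bar\ell_e\tilde\phi\,(yN_1+\epsilon N_2)+\bar\ell_\perp\tilde\phi\,(\epsilon N_1+yN_2)\\
&+M_1\overline{S_1^c}N_1+M_2\overline{S_2^c}N_2+\tfrac12m_S\overline{S_2^c}S_2+{\rm h.c.}
\end{aligned}\tag{2}
$$

Here $\ell_\perp$ is a normalized combination of $\ell_\mu$ and $\ell_\tau$ with comparable components, and all parameters are real. The neutrino Yukawa couplings respect the exchange symmetry $(\ell_e,N_1)\leftrightarrow(\ell_\perp,N_2)$, which the masses break softly. We take $M_1\simeq M_2\equiv M$, $\Delta M^2=M_1^2-M_2^2>0$, and

$$
\epsilon\ll h_e\ll y\ll h_\mu, \tag{3}
$$

where $h_e\simeq3\times10^{-6}$ and $h_\mu\simeq6\times10^{-4}$ are charged-lepton Yukawa couplings. Our benchmark is $y=2\times10^{-5}$. The $N_I$ then thermalize well above $T_e$, whatever their initial abundance. The $S_I$ are populated only later, through the mass terms.

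We express comoving charges in units of $q_e^{\rm ini}$ and represent a chemical potential $\mu$ by the charge $\mu T^2/6$. Let $Q$ be the right-handed electron charge and $\Delta_f=B/3-L_f$. Initially $Q=1$, while the $\Delta_f$ and the RHN asymmetries vanish. The Hubble rate is $T^2/M_*$, with $M_*=7.12\times10^{17}$ GeV. Since $N_2$ equilibrates the muon and tau flavors, only two chemical potentials enter,

$$
a=\mu_{\ell_e}+\mu_\phi,\qquad b=\mu_{\ell_\mu}+\mu_\phi=\mu_{\ell_\tau}+\mu_\phi .
$$

We first compute the rate at which lepton number leaves the electron sector. For $T\gg M$, write the density matrices of the $N_I$ and their antiparticles at momentum $k$ as $n_F\pm n_F(1-n_F)\,\xi/T$. The equations of Refs. [9–11], linearized about equilibrium, are

$$
\dot\xi=-i[\mathcal H,\xi]-\tfrac\gamma2\{Y^2,\xi\}+\gamma\,Y\hat\mu Y, \tag{4}
$$

$$
\dot\Delta_e=\big\langle\gamma\,[(Y^2)_{11}\,a-(Y\xi Y)_{11}]\big\rangle . \tag{5}
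$$

Here $Y=y+\epsilon\sigma_1$, $\hat\mu={\rm diag}(a,b)$, and $\mathcal H=\frac D2\sigma_3+VY^2$. The vacuum splitting is $D=\Delta M^2/2k$. The thermal potential $V=T^2/8k$ and the damping rate $\gamma(k)$ refer to unit Yukawa coupling. The brackets denote an average with weight $k^2n_F(1-n_F)\,dk$.

By Eq. (3), $\xi$ relaxes much faster than the charges evolve, so we need its stationary value. Write $\xi=\xi_0+\boldsymbol\xi\cdot\boldsymbol\sigma$ and $\hat\mu=\mu_0+\mu_3\sigma_3$. Set $s=y^2+\epsilon^2$, $p=y^2-\epsilon^2$ and $d=2y\epsilon$, so that $p^2=s^2-d^2$. The four components of Eq. (4) give

$$
\begin{aligned}
s(\xi_0-\mu_0)+d\,\xi_1&=0,\\
D\xi_2+\gamma\,[s\xi_1+d(\xi_0-\mu_0)]&=0,\\
D\xi_1-2Vd\,\xi_3-\gamma s\,\xi_2&=0,\\
2Vd\,\xi_2-\gamma s\,\xi_3+\gamma p\,\mu_3&=0 .
\end{aligned}
$$

Eliminating $\xi_0$, $\xi_1$ and $\xi_2$ in turn, we find

$$
\xi_3=\frac{\gamma p\,\mu_3}{\gamma s+K},\qquad K=\frac{4V^2d^2}{\gamma s\,[1+D^2/(\gamma p)^2]} .
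$$

The quantity averaged in Eq. (5) becomes

$$
\gamma(s\mu_3-p\xi_3)=\gamma\mu_3\,\frac{\gamma d^2+sK}{\gamma s+K},\qquad \mu_3=\frac{a-b}2 .
$$

This is the flux out of the electron sector, whose total lepton number is $Z=q_{\Psi_1}-\Delta_e$. To second order in $\epsilon$,

$$
\dot Z=-(G_i+G_c)(a-b), \tag{6}
$$

$$
G_i=2\epsilon^2\langle\gamma\rangle,\qquad G_c=8\epsilon^2\Big\langle\frac{V\,r}{r^2+\omega^2}\Big\rangle, \tag{7}
$$

where $r=\gamma/V$ and $\omega=4\Delta M^2/(y^2T^2)$.

The incoherent rate $G_i$ describes the reactions $\ell_e\phi\leftrightarrow\Psi_2$ and $\ell_\perp\phi\leftrightarrow\Psi_1$. For arbitrary $M/T$, it equals $2\epsilon^2\hat\Gamma(T)$, where $\hat\Gamma$ is the usual wash-out rate at unit Yukawa coupling. The coherent rate $G_c$ describes an $N_1$ that turns into an $N_2$ by forward scattering before it is absorbed. It shuts off once $\omega\gg r$.

Next, we relate $a$ and $b$ to the charges. SM chemical equilibrium and the electron Yukawa interaction give [3,4,6]

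$$
\begin{gathered}
a=-\tfrac5{13}Q-\tfrac6{13}\Delta_e,\qquad b=\tfrac4{37}Q-\tfrac{15}{74}(\Delta_\mu+\Delta_\tau),\\
\dot Q=-C_eT\big[\tfrac{711}{481}Q+\tfrac5{13}\Delta_e-\tfrac4{37}(\Delta_\mu+\Delta_\tau)\big],
\end{gathered}\tag{8}
$$

with $T_e=\frac{711}{481}C_eM_*$. The relativistic $N_1$ and $N_2$ carry the charges $a$ and $b$. The fast reactions therefore conserve $A=a-\Delta_e$ and $W=\Delta_\mu+\Delta_\tau-b$, in terms of which

$$
\begin{gathered}
a=\frac{6A-5Q}{19},\qquad b=\frac{8Q-15W}{89},\\
\dot Q=-C_eT\big[\alpha Q-\tfrac5{19}A-\tfrac8{89}W\big],\qquad \alpha=\tfrac{2312}{1691}.
\end{gathered}\tag{9}
$$

As long as the $S_I$ are empty, conservation of total $B-L$ implies $A=W=Z$. The system then closes,

$$
\dot Q=-C_eT(\alpha Q-\beta Z),\qquad \dot Z=(G_i+G_c)(\beta Q-\delta Z), \tag{10}
$$

with $\beta=597/1691$ and $\delta=819/1691$.

The rates will enter our result through only three numbers,

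$$
\begin{gathered}
C_V=\frac{\langle V\rangle}T=\frac{3\ln2}{4\pi^2}=0.0527,\qquad C_N=\frac{\langle\gamma\rangle}{T}\Big|_{T\sim T_e},\\
\bar C(M)=T_{\rm sph}\int_{T_{\rm sph}}^\infty\frac{dT}{T^3}\,\hat\Gamma(T).
\end{gathered}\tag{11}
$$

A relativistic RHN undergoes the same reactions as a right-handed electron, except for those due to the electron's own hypercharge [4,16]. The electron rate is [4]

$$
\frac{C_e}{h_e^2}=\frac3{1024\pi}\Big[4.30\,h_t^2+\bar g^2\,(4.30-\ln\bar g^2)+4g'^2\,(4.72-\ln4g'^2)\Big], \tag{12}
$$

with $\bar g^2=3g^2+g'^2$. Near $T_e$, we have $(g^2,g'^2,h_t^2)\simeq(0.374,0.140,0.5)$. Equation (12) then gives 0.0068 without its last term and 0.0096 with it. Because the multiple-scattering part of the coefficients is a fit, we allow the whole range $0.0068\le C_N\le0.010$ and always use the unfavorable end.

For $\bar C$, we need only an upper estimate. We add three contributions, although they peak at different masses.

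1. *Scatterings.* At $T_{\rm sph}$, where $(g^2,g'^2,h_t^2)\simeq(0.41,0.13,0.8)$, Eq. (12) gives 0.011. We use this value at all $T$ and ignore its suppression at $T\lesssim M$.

2. *Inverse decays.* With $z=M/T$, their rate is $\hat\Gamma=\frac3{4\pi^3}Tz^3K_1(z)$ [6]. They contribute $\frac3{4\pi^3z_s}\int_0^{z_s}z^3K_1\,dz$, where $z_s=M/T_{\rm sph}$. This has its maximum, 0.020, at $z_s\simeq4$, and is below 0.001 for $M\le40$ GeV.

3. *Active–sterile mixing below 160 GeV.* Let $v_T$ be the Higgs expectation value, normalized to $v=174$ GeV at $T=0$. Let $\Gamma_\nu$ and $m_\ell\simeq\bar gT/4\gtrsim38$ GeV be the width and thermal mass of active neutrinos. The leading rate, Eq. (4.17) of Ref. [11], obeys
$$
\frac{v_T^2M^2\Gamma_\nu}{(M^2+m_\ell^2)^2+k^2\Gamma_\nu^2}\le\frac{v_T^2}{2k}\,\frac{M^2}{M^2+m_\ell^2}
$$
for any $\Gamma_\nu$. We let $v_T^2/T^2$ rise linearly in $1/T$ to 0.75 at $T_{\rm sph}$, above the mean-field value 0.56. Since $\langle T/2k\rangle=0.21$, the contribution is at most $0.014\,M^2/[M^2+(38\ {\rm GeV})^2]$.

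Rounding the sums upward, we obtain

$$
\bar C\lesssim\begin{cases}0.013,&M\le10\ {\rm GeV},\\0.02,&M\le40\ {\rm GeV},\\0.05,&\text{any }M.\end{cases}\tag{13}
$$

**Analytical results** — We follow the asymmetry through wash-in, wash-out and sphaleron freeze-out, and then check the assumed ordering of time scales.

*Wash-in.* Define $x=T_0/T$ with $T_0=\alpha C_eM_*\simeq78.6$ TeV, so that $T\,dt=M_*\,dx/T_0$. Both cross-couplings in Eq. (10) are positive. Hence $Q$ and $Z$ remain nonnegative, and $Q\ge e^{-x}$. The integrated rates are

$$
w_c=\int G_c\,dt,\qquad w_i=\int G_i\,dt=\frac{2\epsilon^2M_*\bar C}{T_{\rm sph}} .
$$

Let $\bar x$ be the mean of $x$ in the probability measure $G_c\,dt/w_c$. We will choose $\bar x=1$, so that the coherent stage is over by $x\simeq8$. Since $T_0/T_{\rm sph}\simeq600$, at most about 1% of $w_i$, as estimated by Eq. (13), has accumulated by then. We can thus neglect $G_i$ during this stage. At its end, Eq. (10) gives

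$$
Z\ge\beta\int dt\,G_c\exp\Big(-x-\delta\int_t^\infty G_c\,dt'\Big)\ge\beta w_c\,e^{-\bar x-\delta w_c/2}. \tag{14}
$$

The second step is Jensen's inequality, where we used that $\int_t^\infty G_c\,dt'$ has mean $w_c/2$.

We can bound $w_c$ without knowing the momentum dependence of $\gamma$. Write $\omega=\lambda x^2$ with $\lambda=4\Delta M^2/(y^2T_0^2)$. Up to the running of the couplings, $r$ is constant for each comoving mode, and

$$
\int_0^\infty\frac{r\,dx}{r^2+\lambda^2x^4}=\frac\pi{2\sqrt{2\lambda r}},\qquad\int_0^\infty\frac{r\,x\,dx}{r^2+\lambda^2x^4}=\frac\pi{4\lambda}.
$$

With the notation $\langle f\rangle_V=\langle Vf\rangle/\langle V\rangle$, it follows that

$$
\bar x=\frac1{\sqrt{2\lambda}\,\langle r^{-1/2}\rangle_V},\qquad \frac{w_c}{\bar x}=\frac{4\pi\epsilon^2C_VM_*}{T_0}\,\langle r^{-1/2}\rangle_V^2 . \tag{15}
$$

By convexity, $\langle r^{-1/2}\rangle_V^2\ge1/\langle r\rangle_V=C_V/C_N$. Therefore

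$$
\frac{w_c}{w_i}\ge\rho\,\bar x,\qquad\rho\equiv\frac{2\pi C_V^2}{C_N\bar C}\,\frac{T_{\rm sph}}{T_0}=\frac{2.92\times10^{-5}}{C_N\bar C}. \tag{16}
$$

*Wash-out.* At $x\gg1$, the bracket in Eq. (9) vanishes, so that $Q=(445A+152W)/2312$ and

$$
a=\frac{613A-40W}{2312},\qquad b=\frac{40A-376W}{2312}.
$$

The mass terms now begin to populate the $S_I$ and to violate lepton number in the $\Psi_2$ sector. Starting from $A=W=Z$, we have $a>0$ and $b<0$. These reactions therefore move positive charge from $A$ into $S_1$ and reduce the deficit $W$. They maintain $A\le Z$ and $W\le Z$, whenever they set in. Consequently,

$$
a-b=\frac{573A+336W}{2312}\le c_LZ,\qquad c_L=\frac{909}{2312}=0.393 . \tag{17}
$$

Once lepton number violation is in equilibrium, $b=0$. Equation (8), with the electron Yukawa interaction in equilibrium, then gives

$$
a=-c\,\Delta_e,\qquad B-L=\tfrac{237}{277}\Delta_e,\qquad c=\tfrac{99}{277}=0.357 . \tag{18}
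$$

These relations hold for any $M/T$. In this regime $Z=-\Delta_e+na$, where the susceptibility $n$ of $\Psi_1$ falls from 2 to 0 as it becomes nonrelativistic. Thus $a\le cZ$, and the inequality $a-b\le c_LZ$ remains true. By Eq. (6), a fraction of at least $e^{-c_Lw_i}$ of $Z$ survives until $T_{\rm sph}$.

*Freeze-out.* Equation (18) and $n\le2$ imply $|B-L|\ge\frac{237}{475}Z$ at $T_{\rm sph}$. Combining this with Eq. (14), we have

$$
|\kappa|\ge\frac{10}3\,\frac{237}{475}\,\beta\,w_c\,\exp\big(-\bar x-\tfrac12\delta w_c-c_Lw_i\big).
$$

We choose $\Delta M^2$ such that $\bar x=1$, and $\epsilon$ such that $\frac12\delta w_c+c_Lw_i=1$. Equation (16) then yields our main result,

$$
\boxed{\;|\kappa|\ge\frac{10}3\,\frac{237}{475}\,\frac{\beta\,e^{-2}\rho}{c_L+\delta\rho/2}\simeq\frac{0.202\,\rho}{1+0.616\,\rho}\;}\tag{19}
$$

The derivation remains valid if $\bar C$ is replaced throughout by an upper bound. The sign of $\kappa$ is negative, which fixes the sign of the required input charge. With $C_N=0.010$ and Eq. (13), we obtain:

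| RHN mass | $\rho$ | Lower bound on $\lvert\kappa\rvert$ | Sufficient $\lvert\bar\mu_e/T\rvert_{\rm ini}$ |
|---|---|---|---|
| 2–10 GeV | 0.22 | 0.040 | $6.3\times10^{-6}$ |
| 10–40 GeV | 0.15 | 0.027 | $9.3\times10^{-6}$ |
| 40 GeV–7 TeV | 0.058 | 0.011 | $2.2\times10^{-5}$ |

For comparison, Ref. [6] needs $9.6\times10^{-4}$ at 7 TeV, and the smallest input reported in Ref. [7] is about $6\times10^{-5}$. Our least certain ingredient is the estimate (13). However, Eq. (19) exceeds the threshold $2.6\times10^{-4}$ for all $\bar C\lesssim2$, so the gap closes even if we have underestimated the wash-out by a factor of forty.

*Range of validity.* Taking $r\simeq C_N/C_V$ for orientation, our choices correspond to

$$
\epsilon\simeq(0.7\text{–}1.3)\times10^{-7},\qquad\Delta M^2\simeq0.02\,y^2T_0^2 . \tag{20}
$$

For $y=2\times10^{-5}$, this means $\Delta M^2\simeq0.05\ {\rm GeV}^2$. The approximations are then controlled as follows.

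- The stationary solution requires $h_e^2/y^2\simeq0.02$ to be small. The expansion in $\epsilon$ is governed by $K/\gamma s\sim16\,(C_V\epsilon/C_Ny)^2\lesssim0.03$. Flavor coherence of the doublets is suppressed by $y^2/h_\mu^2\simeq10^{-3}$.

- The $S_I$ are populated by reactions of relative order $M^2/T^2$. Estimated from inverse decays, their integrated rate is $y^2M^2M_*/(4\pi^3T^3)$. This is at most 0.23 at $T_0$ for $M\le7$ TeV, and at least 4 at $T_{\rm sph}$ for $M\ge2$ GeV. These two conditions define our mass range. Even fully populated $S_I$ would only lower $\beta$ from 0.35 to $\frac15+\frac1{13}=0.28$.

- To reach $b=0$, oscillations between $N_2$ and $S_2$ must equilibrate as well. Their mixing angle in the plasma is $\vartheta=4Mm_S/(y^2T^2)$, and their integrated rate is $\vartheta^2y^2C_NM_*/5T$. We take $Mm_S=10^{-3}\ {\rm GeV}^2$ for $M\ge10$ GeV and $10^{-5}\ {\rm GeV}^2$ for smaller masses. The oscillations then equilibrate at about 9 TeV and 1.4 TeV, respectively. This is after wash-in, but before the RHNs become nonrelativistic or sphalerons freeze out.

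We expect corrections of order 10% from these approximations and from neglecting the RHN contribution to the expansion rate. Higher orders in the SM couplings may change $V$ and $\gamma$ by more than that, but by far less than the margin found above.

*Light neutrino masses.* The Majorana term induces a mass $y^2v^2m_S/M^2\lesssim0.015$ eV, so no cancellation is needed. Additional couplings $y'_{fI}\bar\ell_f\tilde\phi S_I$ contribute $-\sum_Iv^2(Y_Iy_I'^T+y'_IY_I^T)/M_I$, where $Y_I$ are the flavor vectors in Eq. (2). These terms generate every symmetric matrix $m$ with $u^Tm\,u=0$, where $u^TY_1=u^TY_2=0$. This condition is a quadratic equation for the complex direction of $\ell_\perp$, which always has a solution. Either mass ordering can therefore be fitted.

For entries of 0.05 eV, one needs $y'\sim8\times10^{-11}\,(M/{\rm GeV})$. The additional wash-out is small, $y'^2\lesssim0.1\,\epsilon^2$, for $M\lesssim250$ GeV. At larger $M$, we attribute the remaining neutrino masses to states that are too heavy to take part. As in Ref. [6], we omit any additive asymmetry from $CP$ phases.

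*A single RHN.* The same method applies to the field content of Ref. [6]: one Majorana RHN, coupled with strength $\epsilon$ to $\ell_e$ and $y\gg h_e$ to $\ell_\perp$. Now $G_c=0$, $G_i=\epsilon^2\hat\Gamma$ and $a=(6Z-5Q)/13$. Equation (10) holds with $\alpha=1699/1157$ and $\beta=549/1157$, so that $T_0\simeq84$ TeV. The back-reaction is negligible during wash-in, which produces $Z=\beta\epsilon^2C_NM_*/T_0$.

For $M\gtrsim40$ GeV, lepton number violation equilibrates well before most of the wash-out occurs. By Eq. (18), $Z$ then decreases by the factor $\exp(-c\,\epsilon^2M_*\bar C/T_{\rm sph})$. Maximizing over $\epsilon$ gives

$$
|\kappa|\simeq\frac{10}3\,\frac{237}{277}\,\frac{\beta}{e\,c}\,\frac{T_{\rm sph}}{T_0}\,\frac{C_N}{\bar C}=2.2\times10^{-3}\,\frac{C_N}{\bar C}\gtrsim3\times10^{-4}. \tag{21}
$$

At leading order, a single RHN thus also reaches the threshold throughout the gap. This statement is weaker than Eq. (19). Its margin at the least favorable masses is within the uncertainty of the rates, and its contribution $y^2v^2/M$ to the light neutrino masses must be canceled by other states.

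**Conclusions** — No mass gap separates the GeV-scale and TeV-scale regimes of wash-in leptogenesis. For every RHN mass between 2 GeV and 7 TeV, the model in Eq. (2) produces the BAU from a right-handed electron asymmetry of about 2% of the plasma-instability limit, or less. Below 10 GeV, 0.7% suffices. The viability of these masses is therefore insensitive to the precise onset of the instability, which was the main uncertainty in the 7 TeV bound.

The price of this efficiency is a structured RHN sector. The two large Yukawa couplings must agree to within $|y_1^2-y_2^2|\lesssim r\,y^2$, i.e., to several percent, and the two Dirac masses must be close. The approximate exchange symmetry protects both properties. In terms of the active–sterile mixing $U^2=y^2v^2/M^2$, Eq. (20) reads

$$
\frac{M_1-M_2}{M}\simeq2\times10^3\,U^2 .
$$

The scenario thus points to two heavy neutral leptons with equal mixing, one with the electron flavor and one with the muon and tau flavors. For our benchmark, $U^2\simeq1.2\times10^{-5}\,({\rm GeV}/M)^2$. Above about 11 GeV, this lies below the strongest limit of the displaced-vertex search in Ref. [17], $U^2\sim10^{-7}$. Smaller masses call for a detailed comparison with data, which we have not made. It remains open whether the minimal two-RHN seesaw model, with its restricted flavor structure, also covers the whole gap.
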